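\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tmix}{\tau_{mix}}
\newcommand{\Comp}{\mathcal{C}}

\title{Lower Bounds for Randomly Sampling Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Markov chains for sampling proper $k$-colorings of an $n$-vertex graph of maximum degree $d$. A well-known conjecture says that the Glauber dynamics mixes in $O(n\log n)$ steps whenever $k\ge d+2$. We disprove the form of this conjecture in which the constant is independent of $d$. For $k=d+2$ there are graphs, of degree $\Theta(n^{1/3})$, on which both the Glauber dynamics and Vigoda's flip dynamics need $\Omega(n^{4/3})$ steps. More generally, the constant in front of $n\log n$ must be $\Omega(k/(k-d))$. The proof rests on an exact identity for alternating components in bipartite graphs. The same identity shows that their expected size is at most $k/(k-d)$ for every $k>d$, which is sharp.

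We also prove a barrier for the coupling method. For large $d$ and $d+2\le k\le1.489d$, there are graphs on which every Markovian coupling of the Glauber dynamics takes exponential time. The threshold we obtain is the one reached by known couplings on graphs of large girth, and the range includes values of $k$ for which the chain is known to mix rapidly on all graphs.
\end{abstract}

\section{Introduction}

\subsection{Background}

This paper is about sampling a uniformly random proper $k$-coloring of a graph with $n$ vertices and maximum degree $d$. The simplest candidate algorithm is the \emph{Glauber dynamics}, which repeatedly gives a random vertex a random color that none of its neighbors has. It is ergodic once $k\ge d+2$. It has long been conjectured to mix in polynomial time in this whole range \cite{Jer95}, and indeed in time $O(n\log n)$; see \cite{FV07,CM18}. For bounded degree, Hayes and Sinclair \cite{HS07} showed that $\Omega(n\log n)$ steps are necessary. For even $k<d$ the sampling problem is NP-hard \cite{GSV15}.

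For a long time, progress on general graphs came from couplings. Jerrum \cite{Jer95} proved $O(n\log n)$ mixing for $k>2d$. Vigoda \cite{Vig00} reached $k>\frac{11}{6}d$ with the \emph{flip dynamics}, which swaps two colors on a small alternating component. Chen and Moitra \cite{CM18} recast his analysis as a linear program. They proved that no one-step coupling contracts the Hamming distance below $\frac{11}{6}d$, and then passed this barrier with a variable-length coupling. Delcourt, Perarnau and Postle passed it independently by changing the metric \cite{CDMPP19}, and Carlson and Vigoda \cite{CV25} later reached $1.809d$ for $d\ge125$. Chen and Moitra closed their introduction by asking what linear programs for couplings do and do not give up.

Couplings go further on graphs of large girth. Let $\beta=1.489\ldots$ be defined by
\begin{equation}\label{eq:beta}
t(2-e^{-t})=1,\qquad t=1/\beta .
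\end{equation}
Molloy \cite{Mol04} and Dyer, Frieze, Hayes and Vigoda \cite{DFHV13} analyzed a one-step coupling of the Glauber dynamics for $k\ge(\beta+\epsilon)d$, under assumptions on the girth and the degree. Hayes and Vigoda \cite{HV03} reached $(1+\epsilon)d$ with a coupling that looks into the future, and Jain, Mizgerd and Vigoda \cite{JMV26} extended that approach to large constant degree.

The most recent advances use spectral methods instead. Li and Oveis Gharan \cite{LO26} proved rapid mixing for $k\ge1.7408d$ on all graphs of large degree. Yang \cite{Yan26} then proved a spectral gap of $\Omega_\epsilon(1/n)$, uniformly in large $d$, for $k\ge(1+1/e+\epsilon)d$. Fewer colors suffice on graphs of girth five \cite{CL26}, graphs of large girth \cite{CLMM23} and line graphs \cite{Haq26}.

Two questions remain in the background of this work. Can a bound like Jerrum's, with an absolute constant in front of $n\log n$, hold all the way down to $d+2$? And was the move away from Markovian couplings necessary?

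\subsection{Our Results}

We answer the first question in the negative. Throughout, write
\[
\chi=\frac{k-1}{k-d}.
\]
We call a flip dynamics \emph{admissible} if its flip probabilities satisfy $p_1=1$ and $\alpha p_\alpha\le1$ for all $\alpha$. These conditions are among the constraints of the linear programs in \cite{CM18}, and Vigoda's probabilities satisfy them.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $d\ge18$ and $k\ge d+2$, and let $n\ge C_0k\chi^2$ be even. Then there is a bipartite graph with $n$ vertices and maximum degree at most $d$ on which the Glauber dynamics, and every admissible flip dynamics, has spectral gap at most $2/(\chi n)$.

In particular, for $k=d+2$ and $n=\Theta(d^3)$ these chains have mixing time $\Omega(n^{4/3})$.
\end{thm}

\begin{cor}\label{cor:fixed}
Fix $d\ge18$ and $k\ge d+2$, and fix one of these chains. There are arbitrarily large graphs of maximum degree at most $d$ on which its mixing time is at least $(\chi/4-o(1))\,n\ln n$.
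\end{cor}

So an $O(n\log n)$ bound or an $\Omega(1/n)$ gap with an absolute constant is impossible whenever $k-d=o(d)$. We do not settle polynomial mixing for $k\ge d+2$, nor the bound $C(d)\,n\log n$ for fixed $d$. For the latter we show that $C(d)$ must grow at least linearly.

The source of the slowdown is that $d+2$ colors are within a factor $1+O(1/d)$ of the phase transition on the tree. A color can then favor one side of a bipartite graph for a long time. The same order parameter on random bipartite graphs was used by Chen, Chen, Yin and Zhang \cite{CCYZ25} to prove lower bounds for two-spin systems at criticality. In our setting the number of colors grows with $n$, and a direct computation would have to follow $k$ nearly critical modes at once. We avoid this with an exact identity, which holds in every bipartite graph. Write $S_\sigma(w,c)$ for the alternating component of $w$ in the colors $\sigma(w)$ and $c$, and $e(S)$ for the number of edges inside $S$.

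\begin{thm}\label{thm:components}
Let $\sigma$ be a uniformly random proper $k$-coloring of a bipartite graph, $k\ge2$. Fix a vertex $w$, let $c\ne\sigma(w)$ be a uniformly random color, and let $S=S_\sigma(w,c)$. Then
\[
k\cdot\E[e(S)]=\E\Big[\sum_{v\in S}\deg(v)\Big].
\]
Consequently, if all degrees are at most $d<k$, then $\E|S|\le k/(k-d)$.
\end{thm}

The bound is attained on the infinite $d$-regular tree, where the expected size becomes infinite at $k=d$. On a $d$-regular bipartite graph the identity says that the only loss relative to the tree comes from cycles inside alternating components. So to prove Theorem~\ref{thm:main} it is enough to find a small graph in which such cycles are rare.

Our last result answers the second question for the Glauber dynamics. It allows any Markovian coupling, including those that depend on the whole past or update different vertices in the two copies.

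\begin{thm}\label{thm:coupling}
For every $\epsilon>0$ there is $d_0$ such that the following holds for all $d\ge d_0$, all $k$ with $d+2\le k\le(\beta-\epsilon)d$, and all $g$. There are $c>0$ and arbitrarily large graphs of maximum degree at most $d$ and girth at least $g$ on which every Markovian coupling of the Glauber dynamics fails. Namely, from some pair of starting colorings, the two copies meet within $e^{cn}$ steps with probability at most $e^{-cn}$.
\end{thm}

In particular, path coupling of single Glauber steps cannot prove rapid mixing in this range with any metric whose nonzero distances are within a polynomial factor of each other. The constant $\beta$ and the disagreement rate behind it come from \cite{Mol04,DFHV13}. What is new is that no other Markovian coupling has a better rate. By Yang's theorem, when $1.37d\le k\le1.489d$ and $d$ is large, the chain mixes rapidly on all graphs although no Markovian coupling can show it. Kumar and Ramesh \cite{KR01} proved a separation of this kind for the Jerrum--Sinclair chain on matchings. Theorem~\ref{thm:coupling} does not cover the flip dynamics or non-Markovian couplings.

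\subsection{Organization}

Section~\ref{sec:prelim} defines the chains and states the tools we cite. Section~\ref{sec:identity} proves the identity, Theorem~\ref{thm:components}, and some moment bounds. Section~\ref{sec:slow} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}. Section~\ref{sec:coupling} proves Theorem~\ref{thm:coupling} and can be read independently of Sections~\ref{sec:identity} and~\ref{sec:slow}.

\section{Preliminaries}\label{sec:prelim}

All colorings are proper. We write $N(v)$ for the set of neighbors of $v$ and $A_\sigma(v)$ for the set of colors that $\sigma$ does not use on $N(v)$. For a random variable $X$, let $\|X\|_p=(\E|X|^p)^{1/p}$.

\subsection{The Glauber and Flip Dynamics}

A step of the Glauber dynamics picks a uniformly random vertex $v$ and gives it a uniformly random color from $A_\sigma(v)$.

For $c\ne\sigma(v)$, the \emph{alternating component} $S_\sigma(v,c)$ is the connected component of $v$ in the subgraph induced by the colors $\sigma(v)$ and $c$. To \emph{flip} it is to exchange these two colors on it. A step of the flip dynamics picks a uniformly random vertex $v$ and color $c$. If $c\neq\sigma(v)$, it flips $S_\sigma(v,c)$ with probability $p_\alpha/\alpha$, where $\alpha=|S_\sigma(v,c)|$. Thus each component of size $\alpha$, for each pair of colors, is flipped with probability $p_\alpha/(nk)$.

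For $k\ge d+2$ and $p_1=1$, both chains are ergodic and reversible with respect to the uniform distribution. The mixing time $\tmix$ is the time needed to come within total variation distance $1/(2e)$ of uniform from the worst start. Let $\gap$ be one minus the second largest eigenvalue. If $\sigma$ is uniform and $\sigma'$ is obtained from it by one step, then for every nonconstant $F$,
\begin{equation}\label{eq:gap}
\gap\le\frac{\E[(F(\sigma')-F(\sigma))^2]}{2\Var F},\qquad\tmix\ge\frac1{\gap}-1 .
\end{equation}
See \cite[Chapters 12 and 13]{LP17} for these facts and the next one.

\begin{lem}[Wilson \cite{Wil04}]\label{lem:wilson}
Let $\Phi$ be an eigenfunction of an ergodic chain with eigenvalue $\lambda\in(1/2,1)$, and suppose that $\Phi$ changes by at most $2$ in any step. Then for every state $x$,
\[
\tmix\ge\frac{1}{2\ln(1/\lambda)}\ln\frac{(1-\lambda)\Phi(x)^2}{8}.
\]
\end{lem}

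\subsection{Markovian Couplings}

\begin{defn}
A \emph{Markovian coupling} of a chain with transition matrix $P$ specifies, for every starting pair, a process $(\sigma_i,\tau_i)_{i\ge0}$ adapted to a filtration $(\mathcal F_i)$. Conditioned on $\mathcal F_i$, the law of $\sigma_{i+1}$ must be $P(\sigma_i,\cdot)$ and the law of $\tau_{i+1}$ must be $P(\tau_i,\cdot)$.
\end{defn}

The \emph{tree law} colors the infinite $d$-regular tree by giving the root a uniform color and then giving each child, independently, a uniform color different from its parent's. Jonasson proved that for large $d$ and $k\ge d+1$ this is the only Gibbs measure. By compactness, his theorem has the following form.

\begin{thm}[Jonasson \cite{Jon02}]\label{thm:jonasson}
Let $d$ be sufficiently large, $k\ge d+1$ and $\zeta>0$. There is $R\ge3$ such that the following holds for a uniform coloring of the radius-$R$ ball in the $d$-regular tree. Conditioned on any colors at distance $R$, the coloring of the radius-$2$ ball is within total variation distance $\zeta$ of the tree law.
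\end{thm}

\section{A Closer Look at Alternating Components}\label{sec:identity}

In this section $G$ is a bipartite graph with sides $V_+$ and $V_-$. We allow parallel edges, and count them with multiplicity in $\deg(v)$ and $e(S)$. Let $s_v=\pm1$ for $v\in V_\pm$. Let $\sigma$ be a uniform coloring, with color classes $I_1,\dots,I_k$.

Fix two colors $a\ne b$, and let $\Comp$ be the set of components of the subgraph induced by $I_a\cup I_b$. For $v\in I_a\cup I_b$, let $C(v)$ be its component. Each $C\in\Comp$ has two orientations: the positive one uses $a$ on $C\cap V_+$ and $b$ on $C\cap V_-$, and the negative one is its flip. Given $I_a\cup I_b$ and the other color classes, the orientations are independent and uniform. Put
\[
\cyc(C)=e(C)-|C|+1\ge0 .
\]

\subsection{An Exact Identity}

Let $h$ be a real function on subsets of vertices, and let $f(\sigma)=h(I_a)-h(I_b)$. For $C\in\Comp$, let $\nabla_C$ be the value of $f$ when $C$ is oriented positively minus its value when $C$ is oriented negatively, all other colors being as in $\sigma$. Define
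\[
\iota(v)=s_v\big(\E[h(I_a)\mid\sigma(v)=a]-\E[h(I_a)\mid\sigma(v)=b]\big).
\]

\begin{lem}\label{lem:identity}
For every $h$,
\[
\E\sum_{C\in\Comp}\big(|C|-e(C)\big)\nabla_C=\frac4{k^2}\sum_v\big(k-\deg(v)\big)\,\iota(v).
\]
\end{lem}

\begin{proof}
We compute the contribution of each vertex and each edge to the left side. Put $\bar h=\E[h(I_a)]$ and $h_v=\E[h(I_a)\mid\sigma(v)=a]$. Permuting the colors other than $a$ leaves $I_a$ unchanged, so $\E[h(I_a)\mid\sigma(v)=c]$ is the same for all $c\ne a$. Hence
\begin{equation}\label{eq:hv}
h_v-\bar h=(1-1/k)\,s_v\,\iota(v).
\end{equation}

Flipping $C(v)$ is a bijection from $\{\sigma(v)=a\}$ to $\{\sigma(v)=b\}$ that preserves $\nabla_{C(v)}$. Each of these events has probability $1/k$. Using also the symmetry between $a$ and $b$,
\begin{equation}\label{eq:vertex}
\E\big[\nabla_{C(v)}\mathbf 1_{v\in I_a\cup I_b}\big]=\frac2k\,s_v\big(\E[f\mid\sigma(v)=a]-\E[f\mid\sigma(v)=b]\big)=\frac4k\,\iota(v).
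\end{equation}

Now take an edge $uv$ with $u\in V_+$. It lies in a component of $\Comp$ with probability $2/(k(k-1))$. Flipping that component shows that, conditioned on this event, $\nabla_{C(u)}$ has mean
\[
\E[f\mid\sigma(u)=a,\sigma(v)=b]-\E[f\mid\sigma(u)=b,\sigma(v)=a]=2(h_u-h_v).
\]
The equality holds because, given $\sigma(u)=a$, the color of $v$ is independent of $I_a$, and likewise with $u$ and $v$ exchanged. By \eqref{eq:hv}, the edge therefore contributes
\[
\frac2{k(k-1)}\cdot2\Big(1-\frac1k\Big)\big(\iota(u)+\iota(v)\big)=\frac4{k^2}\big(\iota(u)+\iota(v)\big).
\]
Sum \eqref{eq:vertex} over vertices and subtract the sum of these terms over edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Take $h(I)=s_w\mathbf 1_{w\in I}$, so that $\nabla_C=2\cdot\mathbf 1_{w\in C}$. By color symmetry, $S$ has the law of $C(w)$ conditioned on $w\in I_a\cup I_b$, an event of probability $2/k$. So \eqref{eq:vertex} gives $\iota(v)=\P[v\in S]$, and Lemma~\ref{lem:identity} becomes
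\[
\frac4k\,\E\big[|S|-e(S)\big]=\frac4{k^2}\,\E\sum_{v\in S}\big(k-\deg(v)\big).
\]
This is the claimed identity. Since $S$ is connected, $\E|S|\le1+\E[e(S)]\le1+(d/k)\E|S|$.
\end{proof}

\subsection{Moments on Regular Graphs}

Now suppose that $G$ is $d$-regular with $n$ vertices and that $k>d\ge1$, so $1\le\chi\le k$. Define
\[
m=\frac nk,\qquad M_c=|I_c\cap V_+|-|I_c\cap V_-|,\qquad Q=\sum_{C\in\Comp}|C|^2 .
\]
The two sides have equal size, so $\E M_c=0$. By \eqref{eq:hv},
\[
\E[M_a\,h(I_a)]=\frac1k\sum_vs_v(h_v-\bar h)=\frac{k-1}{k^2}\sum_v\iota(v).
\]
Lemma~\ref{lem:identity} therefore reads
\begin{equation}\label{eq:regular}
\E[M_a\,h(I_a)]=\frac\chi4\,\E\sum_{C\in\Comp}\big(1-\cyc(C)\big)\nabla_C .
\end{equation}
Changing $C$ from negative to positive raises $M_a$ by $|C|$ and lowers $M_b$ by $|C|$. So for $h(I_a)=M_a$ we have $\nabla_C=2|C|$. Since $\E\sum_C|C|=2m$, we obtain the formula on which the lower bound rests:
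\begin{equation}\label{eq:variance}
\E[M_a^2]=\chi\Big(m-\frac12\,\E\sum_{C\in\Comp}|C|\,\cyc(C)\Big).
\end{equation}

\begin{lem}\label{lem:moments}
If $m\ge4\chi$, then $\E Q\le4\chi m$ and $\|Q\|_2\le172\chi m$. Moreover, for every color $c$ and every vertex set $W$,
\[
\big\||I_c\cap W|-|W|/k\big\|_4=O(\sqrt{\chi m}).
\]
\end{lem}

\begin{proof}
Given $\Comp$, the difference $M_a-M_b$ is the sum of the numbers $|C|$ with independent uniform signs. So \eqref{eq:variance} gives $\E Q=\E(M_a-M_b)^2\le4\chi m$. Writing $X=\|M_a^2\|_2$, we also get
\[
\|Q\|_2\le\|M_a-M_b\|_4^2\le4X .
\]

Similarly, $|I_a\cap W|-|I_b\cap W|$ is a sum with independent signs whose coefficients are at most $|C|$ in absolute value. Its second moment is at most $\E Q$ and its fourth moment is at most $3\E Q^2$. Averaging this difference over all colors $b$ gives $|I_a\cap W|-|W|/k$, which obeys the same two bounds by Jensen's inequality. In particular $\E|I_a|^2\le m^2+4\chi m\le2m^2$.

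It remains to bound $X$. Apply \eqref{eq:regular} with $h(I_a)=M_a^3$. Then
\[
0\le\nabla_C\le3|C|\big((|M_a|+|C|)^2+(|M_b|+|C|)^2\big)\le6|C|\,(M_a^2+M_b^2+2Q).
\]
Because $\nabla_C\ge0$, we may discard the terms $\cyc(C)$. By Cauchy--Schwarz,
\[
X^2\le\frac\chi4\cdot6\,\big\||I_a|+|I_b|\big\|_2\,\big\|M_a^2+M_b^2+2Q\big\|_2\le\frac\chi4\cdot6\cdot2\sqrt2\,m\cdot10X .
\]
Hence $X\le43\chi m$, and the remaining claims follow.
\end{proof}

\section{A Family of Slowly Mixing Graphs}\label{sec:slow}

Assume $d\ge18$ and $k\ge d+2$, so that $k\ge20$. Let $n=2N$ and $m=n/k\ge C_0\chi^2$. Constants hidden by $O(\cdot)$ in this section are absolute and do not depend on $C_0$.

\subsection{The Planted Distribution}

Fix sides $V_+$ and $V_-$ of size $N$. Choose $(\pi_1,\dots,\pi_d,\sigma)$ uniformly among all tuples in which each $\pi_j$ is a perfect matching between the sides and $\sigma$ is a coloring of their union $G$. This is the standard planting construction (see, e.g., \cite{AC08}). We use two of its properties.
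\begin{itemize}
\item Given the matchings, $\sigma$ is a uniform coloring of the $d$-regular multigraph $G$. So \eqref{eq:variance} and Lemma~\ref{lem:moments} hold under the planted distribution.
\item Given $\sigma$, the matchings are independent, and each is uniform among the perfect matchings with no monochromatic pair.
\end{itemize}

We measure how unbalanced $\sigma$ is by
\[
H=\max_{c\in[k],\,\pm}\frac{|I_c\cap V_\pm|}{N},\qquad
\delta=\max_{c\in\{a,b\},\,\pm}\Big|\frac{k\,|I_c\cap V_\pm|}{N}-1\Big|,\qquad
\xi=3\delta+15H .
\]

\begin{lem}\label{lem:balanced}
We have $\|\xi\|_4=O\big(1/\chi+\sqrt{\chi/m}\big)$ and $\P[H>1/10]=O\big(\chi^2/(kN^2)\big)$.
\end{lem}

\begin{proof}
Recall that $N=km/2$. Lemma~\ref{lem:moments} gives $\|\delta\|_4=O(\sqrt{\chi/m})$. Summing its fourth-moment bound over the $2k$ choices of a color and a side gives
\[
\E(H-1/k)^4=O\big(k\chi^2m^2/N^4\big)=O\big(\chi^2/(kN^2)\big).
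\]
So $\|H\|_4\le1/k+O(\sqrt{\chi/m})$, and $1/k\le1/\chi$. The second claim is Markov's inequality, since $1/k\le1/20$.
\end{proof}

\subsection{Alternating Components Have Few Cycles}

\begin{lem}\label{lem:explore}
Fix $\sigma$ with $H\le1/10$, a vertex $w\in I_a\cup I_b$, and $\lambda\in(0,1]$. Let $T=|C(w)|$. Then
\[
\E[\cyc(C(w))\mid\sigma]\le\frac6m\,\E\Big[\frac4\lambda\,T+(2\xi+\lambda)\,T^2\ \Big|\ \sigma\Big].
\]
\end{lem}

\begin{proof}
All probabilities are conditioned on $\sigma$. We explore $C(w)$ as follows. Initially only $w$ is discovered. In each step we \emph{process} one discovered, unprocessed vertex $u$ by exposing its partner in each matching where that partner is not yet known. Partners colored $a$ or $b$ become discovered. The exploration ends after exactly $T$ steps. At all times, the matchings are conditionally independent and uniform among those consistent with $\sigma$ and the exposed pairs.

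First we claim that, given the past, the next exposed partner is any specified vertex $x$ with probability at most
\begin{equation}\label{eq:switch}
\frac1{(1-6H)N}\le\frac{1+15H}N\le\frac3N .
\end{equation}
This is a switching argument. Take a consistent matching that contains $ux$. Fewer than $|I_a\cup I_b|\le4HN$ of its pairs have been exposed. So it has at least $(1-6H)N$ other unexposed pairs $u'x'$, with $u'$ on the side of $u$, such that $\sigma(u')\ne\sigma(x)$ and $\sigma(x')\ne\sigma(u)$. Replacing $ux$ and $u'x'$ by $ux'$ and $u'x$ gives another consistent matching, from which the original matching and the pair $u'x'$ can be recovered. This proves \eqref{eq:switch}.

Let $X_i$ be the number of partners colored $a$ or $b$ that are exposed in step $i$. Given the earlier steps, $X_i$ is a sum of independent indicators. Its conditional mean, and hence also its conditional variance, is at most
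\[
d\cdot\frac{(1+\delta)N}k\cdot\frac{1+15H}N\le1+\xi .
\]
Let $Y_i=\sum_{j\le i}(X_j-\E[X_j\mid\text{earlier steps}])$ and $Y^*=\max_{i\le T}|Y_i|$. Doob's inequality and optional stopping give
\begin{equation}\label{eq:doob}
\E[(Y^*)^2]\le4(1+\xi)\,\E T .
\end{equation}
Let $B_i$ be the number of discovered, unprocessed vertices after $i$ steps. Then $B_i\le1+\sum_{j\le i}(X_j-1)$, so for $i<T$,
\[
B_i+X_{i+1}\le2+\xi T+Y^* .
\]

Each edge of $C(w)$ is exposed exactly once, and $T-1$ of these edges discover a new vertex. So $\cyc(C(w))$ counts the exposures that lead to a vertex already discovered. That vertex is unprocessed, because all pairs at a processed vertex are known. During step $i+1$ there are at most $B_i+X_{i+1}$ such vertices and at most $d$ exposures. By \eqref{eq:switch} and $3d/N\le6/m$,
\[
\E[\cyc(C(w))]\le\frac6m\,\E\sum_{i<T}(B_i+X_{i+1})\le\frac6m\,\E\big[2T+\xi T^2+TY^*\big].
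\]
Finally,
\[
TY^*\le\frac{\lambda(1+\xi)}2\,T^2+\frac{(Y^*)^2}{2\lambda(1+\xi)} .
\]
Combining this with \eqref{eq:doob} and $\lambda\le1$ gives the lemma.
\end{proof}

\begin{lem}\label{lem:fewcycles}
If $C_0$ is large enough, then $\E\sum_{C\in\Comp}|C|\cyc(C)\le m$ under the planted distribution.
\end{lem}

\begin{proof}
The sum is always at most $n\cdot dN=2dN^2$. So by Lemma~\ref{lem:balanced}, the event $H>1/10$ contributes $O(\chi^2)$.

On the complementary event, sum Lemma~\ref{lem:explore} over $w\in I_a\cup I_b$ with $\lambda=\sqrt{\chi/m}$. We have $\sum_w|C(w)|=Q$ and $\sum_w|C(w)|^2=\sum_C|C|^3\le Q^{3/2}$. By H\"older's inequality and Lemmas~\ref{lem:moments} and~\ref{lem:balanced}, this event contributes at most
\[
\frac6m\Big(\frac4\lambda\,\E Q+\|2\xi+\lambda\|_4\,\|Q\|_2^{3/2}\Big)=O\big(\sqrt{\chi m}+\chi^2\big).
\]
Since $m\ge C_0\chi^2$ and $\chi\ge1$, the total is $O(m/\sqrt{C_0})$.
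\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:variance} and Lemma~\ref{lem:fewcycles}, $\E[M_a^2]\ge\chi m/2$ under the planted distribution. For every fixed $G$ the mean of $M_a$ is zero. So there is a multigraph $G$ on which
\[
\Var(M_a)\ge\frac{\chi n}{2k}.
\]
Merging parallel edges changes neither the colorings nor the chains, and leaves a simple bipartite graph of maximum degree at most $d$.

Now take one step from a uniform coloring, and let $\Delta M_a$ be the change in $M_a$. For the Glauber dynamics, $|\Delta M_a|\le1$, and $\Delta M_a=0$ unless the chosen vertex has color $a$ before or after the step. Hence $\E(\Delta M_a)^2\le2/k$. For an admissible flip dynamics, summing over the $k-1$ choices of $b$ gives
\[
\E(\Delta M_a)^2=\frac{k-1}{nk}\,\E\sum_{C\in\Comp}p_{|C|}\,|C|^2\le\frac{k-1}{nk}\cdot2m\le\frac2k .
\]
In both cases \eqref{eq:gap} gives $\gap\le2/(\chi n)$ and $\tmix\ge\chi n/2-1$.

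For $k=d+2$ we have $\chi=(d+1)/2$. Taking the least allowed $n$ gives $n=\Theta(d^3)$ and $\tmix=\Omega(nd)=\Omega(n^{4/3})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Take a graph from Theorem~\ref{thm:main}, with $n_0$ vertices. The chain on it has an eigenfunction $\phi$ with eigenvalue $1-\gamma/n_0$, where $0<\gamma\le2/\chi$. Normalize it so that $\max\phi=\max|\phi|=1$. On $n/n_0$ disjoint copies of the graph, let $\Phi$ be the sum of $\phi$ over the copies. This is an eigenfunction with eigenvalue $1-\gamma/n$. It changes by at most $2$ per step and has maximum $n/n_0$. As $n\to\infty$, Lemma~\ref{lem:wilson} gives $\tmix\ge(1-o(1))\,n\ln n/(2\gamma)$.
\end{proof}

\section{A Barrier for Markovian Couplings}\label{sec:coupling}

The idea is that on an expander, a small set of disagreements has almost disjoint neighborhoods. The rate at which it creates new disagreements is then forced by the two marginal chains, whatever the coupling. Below $\beta d$ colors this rate exceeds the rate at which disagreements can disappear.

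Put
\[
t=d/k,\qquad\rho=2e^{-t}-e^{-2t},\qquad\alpha=d^{-2}.
\]
The function $t(2-e^{-t})$ is increasing. By \eqref{eq:beta}, there is $\theta=\theta(\epsilon)\in(0,1)$ such that
\begin{equation}\label{eq:rate}
\frac{\rho d}{ke^{-t}}=t(2-e^{-t})\ge1+4\theta .
\end{equation}
We choose $\eta>0$ small in terms of $\theta$, and then $d$ large in terms of $\eta$. Let $R$ be given by Theorem~\ref{thm:jonasson} with $\zeta=d^{-3}/4$. Finally we let $n\to\infty$.

\subsection{The Graphs}

Call a vertex \emph{regular} if its radius-$R$ ball is isomorphic to that of the $d$-regular tree. Let $N(D)$ be the set of vertices with a neighbor in $D$.

\begin{lem}\label{lem:graph}
For all large even $n$ there is a graph on $n$ vertices, with maximum degree at most $d$ and girth at least $g$, in which all but $o(n)$ vertices are regular and
\[
|N(D)|\ge(1-\eta)\,d\,|D|\qquad\text{whenever }\alpha n/2\le|D|\le\alpha n .
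\]
\end{lem}

\begin{proof}
Take the union of $d$ independent uniform perfect matchings between two sides of size $n/2$. Fix a set $W$ of at most $\alpha n$ vertices on one side, and expose its $d|W|$ partners one at a time. Each exposure repeats an earlier partner with conditional probability at most $4d\alpha$. So the probability of at least $\eta d\alpha n/5$ repeats is at most $(20ed\alpha/\eta)^{\eta d\alpha n/5}$. There are at most $2(e/\alpha)^{\alpha n}$ sets $W$, and for large $d$,
\[
ed^2\Big(\frac{20e}{\eta d}\Big)^{\eta d/5}<\frac12 .
\]
So with high probability every such $W$ has $|N(W)|\ge d|W|-\eta d\alpha n/5$. Applying this to the two sides of $D$ gives $|N(D)|\ge(1-\frac45\eta)d|D|$ for $D$ in the stated range.

The expected number of cycles of length at most $\max(g,2R+1)$, including double edges, is bounded independently of $n$. With high probability there are at most $\sqrt n$ of them, and we delete one edge from each. This lowers $|N(D)|$ by $O(\sqrt n)$ and leaves all but $O(\sqrt n)$ vertices regular.
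\end{proof}

Fix such a graph for the rest of the section.

\subsection{Typical Neighborhoods}

For a neighbor $u$ of $v$ and a color $b\ne\sigma(v)$, say that $u$ is \emph{$b$-exposed to $v$} if at least one of the colors $\sigma(v)$ and $b$ is absent from $N(u)\setminus\{v\}$.

\begin{defn}
A vertex $v$ is \emph{typical} in $\sigma$ if it is regular and the following hold.
\begin{enumerate}
\item For every $u\in\{v\}\cup N(v)$, we have $(1-\eta)ke^{-t}\le|A_\sigma(u)|\le(1+\eta)ke^{-t}$.
\item For every $b\ne\sigma(v)$, at least $(\rho-\eta)d$ neighbors of $v$ are $b$-exposed to $v$.
\end{enumerate}
The coloring $\sigma$ is \emph{good} if at most $n/d^3$ vertices are not typical in it.
\end{defn}

\begin{lem}\label{lem:good}
There is $c_1>0$, independent of $n$, such that for large $n$ a uniform coloring is good with probability at least $1-e^{-c_1n}$.
\end{lem}

\begin{proof}
First consider the tree law. In this paragraph $o(1)$ refers to $d\to\infty$. Given $\sigma(u)$, the $d$ neighbors of $u$ have independent uniform colors among the other $k-1$. So $|A_\sigma(u)|$ has mean $(1+o(1))ke^{-t}$, and changing one neighbor changes it by at most one. Next, given $\sigma(v)$, the neighbors of $v$ are $b$-exposed independently, each with probability at least
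\[
2\Big(1-\frac1{k-1}\Big)^{d-1}-\Big(1-\frac2{k-1}\Big)^{d-1}=\rho+o(1).
\]
By the bounded differences inequality and a union bound over $u$ and $b$, one of the two conditions fails with probability at most $O(d)\,e^{-\Omega(\eta^2d)}\le d^{-3}/4$.

Now let $v$ be a regular vertex of our graph. By Theorem~\ref{thm:jonasson}, conditioned on any colors at distance at least $R$ from $v$, it fails to be typical with probability at most $d^{-3}/2$. Partition the regular vertices into $J$ classes, with $J$ independent of $n$, so that vertices in one class are more than $2R$ apart. Fix a class and condition on the colors of all vertices at distance at least $R$ from it. Its members are then typical independently. By Hoeffding's inequality, except with probability $e^{-\Omega(n)}$, a class of size $n'$ has at most $n'/(2d^3)+n/(4Jd^3)$ members that are not typical. Sum over the classes and add the $o(n)$ vertices that are not regular.
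\end{proof}

\subsection{Disagreements Multiply}

\begin{lem}\label{lem:drift}
Let $\sigma$ and $\tau$ be good colorings whose set of disagreements $D$ satisfies $\alpha n/2\le|D|\le\alpha n$. Let $(\sigma',\tau')$ be any coupling of one Glauber step from each, with set of disagreements $D'$. Then
\[
\E|D'|-|D|\ge\theta\alpha .
\]
\end{lem}

\begin{proof}
In each of the two colorings, at most $n/d^3\le2|D|/d$ vertices of $D$ are not typical.

We first bound the loss. If $v\in D\setminus D'$, then either the first chain changed the color of $v$, or the second chain recolored $v$ with $\sigma(v)$. These events have probabilities at most $1/n$ and $1/(n|A_\tau(v)|)$. If $v$ is typical in $\tau$ then $|A_\tau(v)|\ge d/4$. Therefore
\begin{equation}\label{eq:loss}
\E|D\setminus D'|\le\frac{|D|}n\Big(1+\frac6d\Big).
\end{equation}

Next we bound the gain. Among the pairs $(v,u)$ with $v\in D$ and $u\in N(v)$, call a pair \emph{private} if $u\notin D$ and $v$ is the only neighbor of $u$ in $D$. By Lemma~\ref{lem:graph}, the number of pairs exceeds $|N(D)|$ by at most $\eta d|D|$. So at most $2\eta d|D|$ pairs involve a vertex $u$ with two or more neighbors in $D$. At most $|D|$ of the other pairs have $u\in D$.

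Call a private pair \emph{useful} if $v$ is typical in $\sigma$ and $u$ is $\tau(v)$-exposed to $v$ in $\sigma$. The number of useful pairs is at least
\[
(1-2/d)(\rho-\eta)\,d\,|D|-(2\eta d+1)|D|\ge(\rho-4\eta)\,d\,|D|,
\]
and distinct useful pairs have distinct vertices $u$.

Fix a useful pair. The two colorings agree on $N(u)\setminus\{v\}$, so $|A_\tau(u)|\le|A_\sigma(u)|+1$. Suppose that $\sigma(v)$ is absent from $N(u)\setminus\{v\}$. Then $\tau'(u)=\sigma(v)$ with probability $1/(n|A_\tau(u)|)$, whereas $\sigma'(u)\ne\sigma(v)$ always. Otherwise $\tau(v)$ is absent from $N(u)\setminus\{v\}$. Then $\sigma'(u)=\tau(v)$ with probability $1/(n|A_\sigma(u)|)$, whereas $\tau'(u)\ne\tau(v)$ always. In either case, regardless of the coupling,
\[
\P[u\in D']\ge\frac1{n(|A_\sigma(u)|+1)}\ge\frac1{n(1+2\eta)ke^{-t}} .
\]
By \eqref{eq:rate}, for small enough $\eta$,
\[
\E|D'\setminus D|\ge\frac{|D|}n\cdot\frac{(\rho-4\eta)d}{(1+2\eta)ke^{-t}}\ge\frac{|D|}n(1+3\theta).
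\]
Subtracting \eqref{eq:loss} leaves at least $2\theta|D|/n\ge\theta\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Fix a Markovian coupling. Let $\sigma_0$ be uniform, and obtain $\tau_0$ from it by shifting all colors cyclically. Both copies are then stationary, and they disagree everywhere at time zero. Let $D_i$ be the set of disagreements at time $i$. Its size changes by at most $2$ per step.

Put $\kappa=\theta\alpha/4$. Suppose that at time $i$ both colorings are good and $\alpha n/2\le|D_i|\le\alpha n$. Lemma~\ref{lem:drift} and the inequality $e^x\le1+x+x^2$ for $|x|\le1$ give
\[
\E\big[e^{-\kappa(|D_{i+1}|-|D_i|)}\mid\mathcal F_i\big]\le1-\kappa\theta\alpha+4\kappa^2=1 .
\]
Say that a \emph{descent} starts at time $i$ if $\alpha n-2<|D_i|\le\alpha n$ and the number of disagreements then falls below $\alpha n/2$ without first exceeding $\alpha n$, while both colorings remain good. By optional stopping, for each fixed $i$ this has probability at most $e^{-\kappa(\alpha n/2-2)}$.

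If the copies meet by time $T$, then either one of them is not good at some time $i\le T$, or a descent starts at some time $i\le T$. By stationarity and Lemma~\ref{lem:good}, the probability of meeting by time $T$ is at most
\[
(T+1)\big(2e^{-c_1n}+e^{-\kappa(\alpha n/2-2)}\big).
\]
For small enough $c>0$, large $n$ and $T=e^{cn}$, this is at most $e^{-cn}$. By averaging, the same bound holds for some fixed starting pair.
\end{proof}

\end{document}
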